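# Optimal Single Sample Tests for Structure on Arbitrary Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bresler and Nagaraj found the threshold at which one sample distinguishes an Ising model on a $d$-regular graph, $d=o(n)$, from permutation invariant data. We treat every Ising model, with no assumption on the graph, the couplings or the fields. The answer is given by a local quantity $\Gamma$, a truncated sum of the squared energy changes caused by exchanging two spins. When the magnetization stays away from $\pm1$, a test with vanishing error exists if and only if $\Gamma\to\infty$ in probability. For every Gibbs measure whose Hamiltonian has bounded degree, the squared Hellinger distance to the set of permutation invariant laws is of order $\mathbb E\min(1,\Gamma)$, with no further hypothesis. We also obtain explicit thresholds, and the exact optimal power at the threshold, for irregular graphs and for exponential random graphs built from arbitrary connected subgraphs. The proofs cover a Hamming sphere by random cubes and use estimates for polynomials on each cube.

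## 1 Introduction

A network is often observed only once, and one would like to decide from that observation whether its structure influenced the data. Bresler and Nagaraj (2018) posed this as a test of a Gibbs measure against a permutation invariant, or *exchangeable*, law with unknown parameters. For the ferromagnetic Ising model on a $d$-regular graph with $d=o(n)$, they placed the threshold at inverse temperature $(nd)^{-1/2}$. For the exponential random graph model (ERGM) with edges and wedges, they placed it at $n^{-1/2}$. Both results come from an abstract theorem that assumes a central limit theorem for one direction and a sub-exponential bound for the other. Theirs is the closest earlier work.

Most other single sample results on Ising models concern inference within a family. Bhattacharya and Mukherjee (2018) study the inverse temperature. Ghosal and Mukherjee (2020) and Mukherjee and Ray (2019) allow an unknown field as well. Dagan et al. (2021) estimate interaction matrices with bounded row sums, and Mukherjee et al. (2026) find limit experiments on inhomogeneous random graphs. Eldan (2018) and Austin (2019) approximate Gibbs measures by mixtures of products, in metrics too coarse to decide a testing problem. For ERGMs, Reinert and Ross (2019) and Winstein (2026) study the Wasserstein distance to the Erdős–Rényi model. Fang et al. (2025) prove central limit theorems conditional on the edge count, and Ghosh et al. (2026) construct tests from many samples. We know of no necessary and sufficient condition for the problem of Bresler and Nagaraj that covers general models.

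Let $Q(x)\propto e^{f(x)}$ on $\{-1,1\}^n$, and let $x^{ij}$ be $x$ with coordinates $i$ and $j$ exchanged. Our results are stated in terms of

$$\Gamma(x)=\frac1n\sum_{i<j}\min\Big\{1,\big(f(x^{ij})-f(x)\big)^2\Big\}.$$

**Theorem 1.1** (Informal version of Theorem 3.1). *If $f$ has bounded degree, the squared Hellinger distance from $Q$ to the exchangeable laws is of order $\mathbb E_Q\min(1,\Gamma)$. If $Q$ is any Ising model whose magnetization stays away from $\pm1$, one sample distinguishes it from all exchangeable laws with vanishing error if and only if $\Gamma\to\infty$ in $Q$-probability.*

**Remark 1.2.** The second statement is an analogue, for interacting spins, of the criterion of Kakutani (1948) for product measures. It is false in degree four, and it is false without the condition on the magnetization (Remark 3.3). Theorem 6.4 gives a different criterion that is valid in every degree.

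**Theorem 1.3** (Informal version of Theorems 4.1 and 7.1). *For a graph with $|E|$ edges and maximum degree $\Delta=o(|E|)$, with $\Delta/n$ bounded away from $1$, the minimax threshold is $|E|^{-1/2}$. For an ERGM with any fixed connected subgraphs and nonnegative interactions, it is $n^{-1/2}$. At the threshold the optimal power tends to $\Phi(\tau-z_\alpha)$ for an explicit $\tau$, provided in the Ising case that $\Delta^2=o(|E|)$.*

**Outline.** Section 2 defines the models and the testing problem. Section 3 states the abstract result, and Section 4 treats Ising models on graphs. Sections 5 and 6 give the estimates on the cube and transfer them to Hamming spheres. Section 7 treats ERGMs. Proofs are in the appendices.

### 1.1 Motivating example: one influential node

Suppose that one person in a survey influences everybody else, so that $f(x)=\beta x_1\sum_{j>1}x_j$ with $\beta>0$ fixed. The graph has $n-1$ edges. Given a typical value of the magnetization, the variance of $f$ under the uniform law is of order $n^2$. Yet once the magnetization is known, $f$ depends only on $x_1$, and no test has vanishing error. So neither the edge count nor the variance can be the general criterion. The quantity $\Gamma$ gives the right answer, since here $\Gamma\le1$.

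## 2 Notation and Definitions

Throughout, $f$ is a real polynomial of degree at most $D$ on $\{-1,1\}^n$ and $Q\propto e^f$. The magnetization is $m(x)=\frac1n\sum_i x_i$. The Hamming sphere $\mathbb S_k$ consists of the configurations with $k$ plus spins. We write $U_k$ for its uniform law and $Q_k=Q(\cdot\mid\mathbb S_k)$, and we put

$$q(x)=Q_k(x)/U_k(x)\qquad(x\in\mathbb S_k).$$

The squared Hellinger distance is $d_H^2(P,Q)=1-\sum_x\sqrt{P(x)Q(x)}$, and $\mathrm{KL}$ is relative entropy. We write $a\wedge b=\min(a,b)$. The standard normal distribution function is $\Phi$, and $z_\alpha=\Phi^{-1}(1-\alpha)$. Positive constants $c,C$, and those implicit in $\asymp$, depend only on $D$ unless we say otherwise.

### 2.1 Ising Model

An Ising model has $f(x)=\sum_{i<j}J_{ij}x_ix_j+\sum_ih_ix_i$, with arbitrary real coefficients. Extend $J$ symmetrically with zero diagonal. The local fields are $\ell(x)=h+Jx$. If $x_i=1$ and $x_j=-1$, then

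$$f(x^{ij})-f(x)=2\big(\ell_j(x)-\ell_i(x)\big)-4J_{ij},$$

so $\Gamma$ measures the spread of the local fields. The Curie–Weiss model is the case in which all $J_{ij}$, $i\ne j$, are equal and all $h_i$ are equal.

### 2.2 Exponential Random Graph Model

Let $H_1$ be an edge, and let $H_2,\dots,H_K$ be fixed connected graphs with at least two edges. Say $H_l$ has $v_l$ vertices and $e_l$ edges. Let $N_l(G)$ count the injective homomorphisms from $H_l$ to $G$. The law $\mathrm{ERGM}(\beta)$ on graphs with $n$ vertices has Hamiltonian $\sum_l\beta_lN_l(G)/n^{v_l-2}$. This is a polynomial of bounded degree in $\binom n2$ edge spins, and the Hamming spheres consist of the graphs with a given number of edges.

### 2.3 Problem Formulation

Let $\mathcal E$ be the set of exchangeable laws, that is, the mixtures of the $U_k$. For $\delta\in(0,1)$, let $\Omega_\delta=\{x:|m(x)|\le1-\delta\}$, and let $\mathcal E_\delta$ consist of the exchangeable laws supported on $\Omega_\delta$. Spheres contained in $\Omega_\delta$ are called *central*.

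The null models of Bresler and Nagaraj are Curie–Weiss with bounded parameters, and $G(n,p)$ with $p$ bounded away from $0$ and $1$. These are within $o(1)$ of $\mathcal E_\delta$ in total variation when $\delta$ is small. For a null class $\mathcal P$, the risk is

$$R(Q,\mathcal P)=\inf_{\varphi}\max\Big\{\sup_{P\in\mathcal P}\mathbb E_P\varphi,\ \mathbb E_Q(1-\varphi)\Big\},$$

where $\varphi(x)\in[0,1]$ is the probability of rejecting the null.

The *permutation test* $\varphi_\alpha$ rejects on $\mathbb S_k$ when $f>t_k$ and randomizes when $f=t_k$, so that its level under each $U_k$ is $\alpha$. Its optimality for exchangeable nulls goes back to Lehmann and Stein (1949). Since $U_k(f\ge t_k)\ge\alpha$,

$$\varphi_\alpha(x)<1\quad\Longrightarrow\quad q(x)\le1/\alpha.\tag{2.1}$$

### 2.4 Intuition behind the Comparison Result

Match each minority spin with a random majority spin, and allow every matched pair to be exchanged. This gives a cube inside the sphere, on which $f$ is still a polynomial of degree at most $D$. The truncated squared gradient on this cube is about $\Gamma$.

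A polynomial of low degree is unlikely to lie in a short interval while its gradient is large. So a large $\Gamma$ forces $q$ to be large under $Q$. In the other direction, a quadratic Gibbs measure has bounded density on most of the set where its gradient is small. Neither step needs $f$ to be approximately Gaussian.

## 3 Abstract Result

Let $\bar f$ be the average of $f$ over all permutations of the sites, and let $\bar P\propto e^{\bar f}$. For an Ising model, $\bar P$ is the Curie–Weiss model with the average coupling and the average field.

**Theorem 3.1.** *Let $f$ have degree at most $D$.*

1. *For every $n$,*
$$c\,\mathbb E_Q[\Gamma\wedge1]\ \le\ \inf_{P\in\mathcal E}d_H^2(P,Q)\ \le\ C\,\mathbb E_Q[\Gamma\wedge1].$$
*Moreover, $d_H^2(\bar P,Q)\le C_{D,\delta}\,\mathbb E_Q[\Gamma\wedge1]+Q(\Omega_\delta^c)$.*

2. *For every $n$, $L\ge3$ and $\alpha\in(0,1)$,*
$$\mathbb E_Q(1-\varphi_\alpha)\le Q(\Gamma<L)+\frac{C(\log L)^C}{\alpha\sqrt L}.$$

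3. *Let $Q^{(n)}$ be any sequence of Ising models, and fix $\delta$. Then $R(Q^{(n)},\mathcal E_\delta)\to0$ if and only if*
$$Q^{(n)}\big(\Omega_\delta\cap\{\Gamma\le L\}\big)\to0\quad\text{for every }L.$$

The proof is in Appendix A.

**Remark 3.2.** The class $\mathcal E$ is convex, so Hellinger distance governs testing from repeated samples (Le Cam, 1986, Chapter 16). By part 1, the number of independent samples needed to test $Q$ against $\mathcal E$ is of order $1/\mathbb E_Q[\Gamma\wedge1]$. Part 1 also shows that, for any Ising model with non-extreme magnetization, a Curie–Weiss model is a nearest exchangeable law up to a constant factor and the term $Q(\Omega_\delta^c)$.

**Remark 3.3.** The following examples show the limits of the theorem. Let $4\mid n$, and put $M=\sum_ix_i$ and $s=\frac12\sum_{i\le n/2}x_i$.

- *The exponent in part 2 is optimal.* For $f=-n(s^2+M^2)$, the law $Q$ is asymptotically uniform on $\{s=M=0\}$. On this set $\Gamma=n/8$, and its $U_{n/2}$-measure is $\varepsilon\asymp n^{-1/2}$. Every test of level $\varepsilon/2$ therefore has power at most $1/2+o(1)$.
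- *Part 3 fails in degree four.* For $f=-n(s^2(s^2-1)+M^2)$, the law $Q$ is asymptotically uniform on $\{M=0,|s|\le1\}$. Every exchangeable law gives this set mass $O(n^{-1/2})$, so the risk tends to zero. But $\Gamma=0$ when $s=M=0$, and this has probability tending to $1/3$.
- *Part 3 fails for $\delta=0$.* The Ising model $f=n(x_1-(M+n-2)^2)$ concentrates on the configuration whose only plus spin is $x_1$. There $\Gamma\le1$, although every exchangeable law gives it mass at most $1/n$.

We do not have a necessary and sufficient condition for vanishing risk when $\delta=0$. Part 2 and the first display of part 1 hold there without change.

**Remark 3.4.** The logarithm in part 2 comes only from (5.3) below. A recent preprint (OpenAI, 2026) bounds the average sensitivity of a degree-$d$ polynomial threshold function in $r$ variables by $8d\sqrt r$. By the standard reduction to noise sensitivity (O'Donnell, 2014, Section 5.5), that bound removes the logarithm. We do not use the preprint elsewhere.

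## 4 Testing Ising Model Structure

Let $G$ be a graph on $n$ vertices with adjacency matrix $A$, edge set $E$, degrees $d_i$, mean degree $\bar d$ and maximum degree $\Delta$. For $\beta>0$ and $h\in\mathbb R$, let

$$Q_{\beta,h}(x)\propto\exp\Big(\beta\sum_{ij\in E}x_ix_j+h\sum_ix_i\Big).$$

The permutation test uses the statistic $x^\top Ax$ and does not depend on $(\beta,h)$. With $m=\tanh h$, define

$$\tau_n^2=\beta^2\Big[(1-m^2)^2|E|+m^2(1-m^2)\sum_i(d_i-\bar d)^2\Big].$$

**Theorem 4.1.** *Let $G$, $\beta$ and $h$ depend on $n$.*

1. *Suppose that $\Delta=o(|E|)$, that $\limsup\Delta/n<1$, and that $\beta_n\sqrt{|E|}\to\infty$. For some $\alpha_n\to0$, consider the test that rejects outside $\Omega_\delta$ and uses $\varphi_{\alpha_n}$ inside. Its errors tend to zero uniformly over $\mathcal E_\delta$ and over all $\beta\ge\beta_n$, $h\in\mathbb R$.*

2. *For any graphs, if $h$ is bounded and $\tau_n\to0$, then $\mathrm{KL}(Q_{\beta,h}\|\mu_n)\to0$ for some i.i.d. laws $\mu_n$ with means bounded away from $\pm1$. No bounded number of samples then distinguishes the two.*

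3. *If $\Delta^2=o(|E|)$, $h$ is bounded and $\tau_n\to\tau\in(0,\infty)$, the power of $\varphi_\alpha$ tends to $\Phi(\tau-z_\alpha)$. No tests that have level $\alpha$ under the i.i.d. laws have larger limiting power.*

The proof is in Appendix E. For $h=0$ we have $\tau_n=\beta\sqrt{|E|}$, so parts 1 and 2 identify the minimax threshold. Regular graphs with $d=o(n)$ satisfy every hypothesis on $G$, and for them part 3 determines the transition exactly.

A field makes irregular graphs easier to detect. If half of the degrees equal $d$ and half equal $2d$, and $h\neq0$ is fixed, the scale in part 3 is $1/(d\sqrt n)$ rather than $1/\sqrt{nd}$.

## 5 Three Estimates for Polynomials on the Cube

In this section $z$ is uniform on $\{-1,1\}^r$, and $g$ has degree at most $D$. Let $z^S$ denote $z$ with the coordinates in $S$ flipped, and put

$$|\nabla g|^2(z)=\sum_i\big(g(z^i)-g(z)\big)^2,\qquad\gamma(z)=\sum_i\big(g(z^i)-g(z)\big)^2\wedge1.$$

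Note that $\gamma\wedge1=|\nabla g|^2\wedge1$.

We use the following standard facts (O'Donnell, 2014). First, for such $g$ and for every function $u$,

$$4\operatorname{Var}g\le\mathbb E|\nabla g|^2\le4D\operatorname{Var}g,\qquad\operatorname{Ent}(u^2)\le\tfrac12\mathbb E|\nabla u|^2.\tag{5.1}$$

Second, let $Z$ be a sum of squares of polynomials of degree at most $D$. Hypercontractivity gives $\mathbb EZ^2\le9^D(\mathbb EZ)^2$, so the Paley–Zygmund inequality gives

$$\mathbb P(Z\ge\mathbb EZ/2)\ge\kappa:=9^{-D}/4.\tag{5.2}$$

The same holds, with another constant, for i.i.d. spins whose mean is bounded away from $\pm1$.

Finally, let $\nu(\theta)$ be the supremum of $\mathbb P(|g(z)|\le B<|g(z^S)|)$ over $r$, $g$, $B$ and $\theta'\le\theta$. Here $S$ contains each coordinate independently with probability $\theta'$. The set $\{g^2\le B^2\}$ is a polynomial threshold set of degree $2D$, so the noise sensitivity bound of Kane (2014) gives

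$$\nu(\theta)\le C\sqrt\theta\,\big(\log(1/\theta)\big)^C\qquad(\theta\le1/3).\tag{5.3}$$

**Lemma 5.1.** $\operatorname{Var}(e^{g/2})\asymp\mathbb E[e^g(\gamma\wedge1)]$.

**Lemma 5.2.** *For $L\ge C$, we have $\mathbb P(|g|\le1,\ \gamma\ge L)\le C\nu(C/L)$.*

**Lemma 5.3.** *Let $g$ be quadratic with local fields $\ell(z)=h+Jz$. Let $\pi\propto e^g$ have density $p$ with respect to the uniform law. For all large integers $N$,*

$$\pi\big(\|\ell\|_2\le1/N,\ \ p>2^{4^N}N\big)\le C/\log N.$$

The proofs are in Appendix B. Lemma 5.2 is a polynomial Littlewood–Offord estimate; see Grebennikov (2026) for the optimal bound under a hypothesis on the top coefficients. We need a hypothesis on the gradient at the sampled point instead.

## 6 From the Cube to the Hamming Sphere

Random pairings are a familiar way to study polynomials on a sphere; see, for example, Kwan, Sudakov and Tran (2019). Flipping all spins if necessary, assume $1\le k\le n/2$. Fix $\theta\in(0,1]$.

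Given $X\in\mathbb S_k$, choose a uniformly random injection from its plus sites to its minus sites. Keep each of the resulting $k$ pairs independently with probability $\theta$. Exchanging arbitrary subsets of the kept pairs produces a cube $\mathcal C\subset\mathbb S_k$, which we call the *$\theta$-cube*.

The probability of obtaining a given cube is the same from each of its points. Hence, given $\mathcal C$, the point $X$ is uniform on $\mathcal C$ if $X\sim U_k$. If instead $X\sim Q_k$, it has density $q_{\mathcal C}=q/\mathbb E_{\mathcal C}q$ on $\mathcal C$, where $\mathbb E_{\mathcal C}$ is the uniform average. The restriction of $f$ to $\mathcal C$ has degree at most $D$ in one sign variable per pair. Write $\gamma_{\mathcal C}$ for its truncated squared gradient and $\|\cdot\|_{\mathcal C}$ for the $L^2$ norm on $\mathcal C$.

**Lemma 6.1.** *We have $\theta\,\Gamma(X)\le\mathbb E[\gamma_{\mathcal C}(X)\mid X]\le2\theta\,\Gamma(X)$. For $\theta=1$, also*

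$$\mathbb E[\gamma_{\mathcal C}\wedge1\mid X]\asymp\Gamma\wedge1,\qquad\mathbb P(\gamma_{\mathcal C}\ge\Gamma/2\mid X)\ge\tfrac1{12}\ \text{ when }\Gamma\ge1.$$

**Lemma 6.2.** *(a) For $\theta=1$, $X\sim U_k$ and any $u$, we have $\operatorname{Var}_{U_k}u\le5\,\mathbb E\operatorname{Var}_{\mathcal C}u$.*

*(b) Given $\delta,\theta,K_1,\varepsilon$, there is $K$, depending only on these, such that on every central sphere, for $X\sim Q_k$,*
$$\mathbb P\big(q_{\mathcal C}(X)\le K_1,\ q(X)>K\big)\le\varepsilon.$$

**Lemma 6.3.** *For $X\sim U_k$ and all $t\in\mathbb R$, $B>0$,*
$$\mathbb P\big(|f(X)-t|\le B,\ \|f-t\|_{\mathcal C}>2B\big)\le\nu(\theta)/\kappa.$$

These are proved in Appendix C. They also settle the testing problem in every degree, as we show in Appendix A.

**Theorem 6.4.** *Fix $D$ and $\delta$. Let $X\sim Q^{(n)}$, and let $\mathcal C$ be its $\theta$-cube. Then $R(Q^{(n)},\mathcal E_\delta)\to0$ if and only if*

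$$\mathbb P\big(X\in\Omega_\delta,\ \|f-f(X)\|_{\mathcal C}\le B\big)\to0\quad\text{for all fixed }\theta\in(0,1],\ B>0.$$

## 7 Comparing ERGMs to the Erdős–Rényi Model

Theorem 3.1, parts 1 and 2, and Theorem 6.4 apply to every ERGM. Near the Erdős–Rényi model the answer is explicit. Let $H_l$ contain $a_l$ paths with two edges and $t_l$ triangles, and put $|\beta|=\sum_{l\ge2}|\beta_l|$.

**Theorem 7.1.**

1. *If $L_n\to\infty$, there is a test whose errors tend to zero uniformly over $\mathcal E_\delta$ and over all $\beta_1\in\mathbb R$ and $\beta_2,\dots,\beta_K\ge0$ with $|\beta|\ge L_n/\sqrt n$.*

2. *If $\beta_1$ is bounded and $\sqrt n|\beta|\to0$, then $\mathrm{KL}(\mathrm{ERGM}(\beta)\|G(n,p_n))\to0$ for some $p_n$ bounded away from $0$ and $1$.*

3. *Fix $\beta_1$, put $p=e^{2\beta_1}/(1+e^{2\beta_1})$, and suppose that $\sqrt n\beta_l\to b_l\in\mathbb R$ for $l\ge2$. Define*
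$$\tau^2=2p^2(1-p)^2\Big(\sum_{l\ge2}b_la_lp^{e_l-2}\Big)^2+6p^3(1-p)^3\Big(\sum_{l\ge2}b_lt_lp^{e_l-3}\Big)^2.$$
*If $\tau>0$, the power of $\varphi_\alpha$ tends to $\Phi(\tau-z_\alpha)$. No tests that have level $\alpha$ under the Erdős–Rényi laws have larger limiting power.*

The proof is in Appendix F. Part 1 combines the tilting argument of Bresler and Nagaraj with Janson's limit theorem for subgraph counts.

## A Proofs of Theorems 3.1 and 6.4

Put $w_k=Q(\mathbb S_k)$. The spheres $k=0,n$ are single points, on which $q=1$ and $\Gamma=0$, so the estimates below are trivial for them.

We first show that

$$R(Q^{(n)},\mathcal E_\delta)\to0\iff Q^{(n)}(\Omega_\delta\cap\{q\le K\})\to0\ \text{ for every }K.\tag{A.1}$$

Suppose the right side holds. Reject outside $\Omega_\delta$, and use $\varphi_{\alpha_n}$ inside with $\alpha_n\to0$ slowly. By (2.1), the risk tends to zero. Conversely, let $P\in\mathcal E_\delta$ be $\sum_kw_kU_k$ conditioned on $\Omega_\delta$. Then $Q\le KP$ on $\Omega_\delta\cap\{q\le K\}$. This set therefore has $Q$-mass at most $\mathbb E_Q(1-\varphi)+K\mathbb E_P\varphi$ for every test $\varphi$. This proves (A.1).

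**Part 1.** Let $V_k=\operatorname{Var}_{U_k}\sqrt q=1-(\mathbb E_{U_k}\sqrt q)^2$ and $V=\sum_kw_kV_k$. For $P=\sum_kp_kU_k$,

$$1-d_H^2(P,Q)=\sum_k\sqrt{p_kw_k}\;\mathbb E_{U_k}\sqrt q.$$

By Cauchy–Schwarz, the maximum over $(p_k)$ is $\sqrt{1-V}$. So the infimum in the theorem lies in $[V/2,V]$.

Take $\theta=1$. Apply, in order, Lemma 6.2(a) together with the law of total variance, Lemma 5.1, and Lemma 6.1:

$$V_k\asymp\mathbb E_{U_k}\operatorname{Var}_{\mathcal C}\sqrt q\asymp\mathbb E_{U_k}[q\,(\gamma_{\mathcal C}\wedge1)]\asymp\mathbb E_{Q_k}[\Gamma\wedge1].$$

Summing over $k$ proves the first assertion.

For the second, put $r_k=\log\mathbb E_{U_k}e^{f-\bar f}=-\mathbb E_{U_k}\log q$. Jensen's inequality gives $r_k\ge0$, so the partition function of $\bar f$ is at most that of $f$. Thus $\bar P(\mathbb S_k)\ge w_ke^{-r_k}$, and

$$d_H^2(\bar P,Q)\le\sum_kw_k\big(1-e^{-r_k/2}\,\mathbb E_{U_k}\sqrt q\big)\le Q(\Omega_\delta^c)+\sum_{k\text{ central}}w_k\,(r_k\wedge1+V_k).$$

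It remains to show that $r_k\wedge1\le C_{D,\delta}V_k$ on a central sphere. Put $g=\log q$, and take expectations under $U_k$. We have $\mathbb E(\sqrt q-1)^2\le2V_k$ and $(\sqrt q-1)^2\ge c(g^2\wedge1)$. By (C.1) below and the Paley–Zygmund inequality,

$$1\wedge\mathbb Eg^2\le C_{D,\delta}\,\mathbb E[g^2\wedge1]\le C_{D,\delta}V_k.$$

The inequality $e^u-1-u\le u^2+(e^u-1)^2$, used at $u=g/2$, gives $q-1-g\le3(\sqrt q-1)^2+g^2$. Hence $r_k=\mathbb E[q-1-g]\le6V_k+\mathbb Eg^2$, and the claim follows.

**Part 2.** We may assume that $L$ is large. Apply Lemma 5.2 to $f-t$ on each $1$-cube. With Lemma 6.1, this gives for every $t$

$$U_k(|f-t|\le1,\ \Gamma\ge L)\le12\,\mathbb P\big(|f(X)-t|\le1,\ \gamma_{\mathcal C}(X)\ge L/2\big)\le C\nu(C/L).$$

On $\mathbb S_k$, the functions $\log q$ and $f$ differ by a constant. Cover $\{q\le K\}$ by the sets $\{Ke^{-j-1}<q\le Ke^{-j}\}$, $j\ge0$, and sum. We get

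$$Q_k(q\le K,\ \Gamma\ge L)\le CK\nu(C/L).\tag{A.2}$$

Take $K=1/\alpha$, average over $k$, and use (2.1) and (5.3).

**Part 3.** Sufficiency follows from (A.1) and (A.2), by letting $n\to\infty$ and then $L\to\infty$.

For necessity, fix $L$ and $\varepsilon$. Choose $N$ so that the bound in Lemma 5.3 is at most $\varepsilon$, and put $K_1=2^{4^N}N$. Next choose $\theta$ with $2\theta LN^2\le\varepsilon$. Finally take $K$ from Lemma 6.2(b).

Let $X\sim Q_k$ on a central sphere. Each of the following events has probability at most $\varepsilon$:

- $\Gamma(X)\le L$ and $\gamma_{\mathcal C}(X)>N^{-2}$, by Lemma 6.1 and Markov's inequality;
- $\gamma_{\mathcal C}(X)\le N^{-2}$ and $q_{\mathcal C}(X)>K_1$, by Lemma 5.3, since the local fields on the cube then satisfy $4\|\ell\|_2^2=\gamma_{\mathcal C}$;
- $q_{\mathcal C}(X)\le K_1$ and $q(X)>K$, by Lemma 6.2(b).

Therefore $Q(\Omega_\delta\cap\{\Gamma\le L\})\le Q(\Omega_\delta\cap\{q\le K\})+3\varepsilon$. The constant $K$ does not depend on $n$, so (A.1) completes the proof. ∎

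**Proof of Theorem 6.4.** Put $\Lambda=\|f-f(X)\|_{\mathcal C}$. If $\Lambda\le B$, Jensen's inequality gives $q_{\mathcal C}(X)\le e^B$. By Lemma 6.2(b), for each $\varepsilon$ there is $K$ with

$$\mathbb P(X\in\Omega_\delta,\ \Lambda\le B)\le Q(\Omega_\delta\cap\{q\le K\})+\varepsilon.$$

With (A.1), this proves necessity.

For sufficiency, let $K>1$ and $B\ge\log K$. The set $\{q<e^{-B}\}$ has $Q_k$-mass at most $e^{-B}$. If $|\log q(X)|\le B$ and $\Lambda>3B$, then $\|\log q\|_{\mathcal C}>2B$. So Lemma 6.3 gives, for $X\sim Q_k$,

$$\mathbb P(q(X)\le K,\ \Lambda>3B)\le e^{-B}+K\nu(\theta)/\kappa.$$

Choose $B$ large and $\theta$ small, and apply (A.1). ∎

## B Proofs of the Estimates on the Cube

### B.1 Proof of Lemma 5.1

Both sides scale in the same way when a constant is added to $g$, so assume $\mathbb Ee^g=1$. Put $\psi=\gamma\wedge1$ and $V=\operatorname{Var}e^{g/2}$.

*Lower bound on $V$.* We have $\mathbb E(e^{g/2}-1)^2\le2V$ and $(e^{g/2}-1)^2\ge c(g^2\wedge1)$. By (5.2), it follows that $1\wedge\mathbb Eg^2\le CV$. Then (5.1) gives $\mathbb E\psi\le CV$. Since $e^g\le2+2(e^{g/2}-1)^2$, we conclude that $\mathbb E[e^g\psi]\le CV$.

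*Upper bound on $V$.* Put $B=(2/\kappa)^{1/2}$ and $Z=|\nabla g|^2$. Suppose that $F$ is a subcube on which $\|g-t\|_F\le1$. On $F$, the event $Z\ge\mathbb E_FZ/2$ has probability at least $\kappa$, and $|g-t|>B$ has probability at most $\kappa/2$. Hence

$$\mathbb E_F\big[\psi\,\mathbf 1_{|g-t|\le B}\big]\ge\tfrac\kappa4\,(1\wedge\mathbb E_FZ).\tag{B.1}$$

We claim that whenever $\|g-t\|_2>1$,

$$\mathbb P(|g-t|\le\tfrac12)\le C\,\mathbb E\big[\psi\,\mathbf 1_{|g-t|\le B}\big].\tag{B.2}$$

Reveal the coordinates in order, and stop when the remaining subcube $F$ first satisfies $\|g-t\|_F\le1$. The subcubes so obtained are disjoint and cover $\{|g-t|\le1\}$. By (B.1), it suffices to show on each of them that

$$\mathbb P_F(|g-t|\le\tfrac12)\le36\,(1\wedge\mathbb E_FZ).$$

If $|\mathbb E_Fg-t|\ge3/4$, Chebyshev's inequality bounds the left side by $16\operatorname{Var}_Fg\le4\mathbb E_FZ$, which is enough.

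Otherwise, let $F'$ be obtained from $F$ by flipping the last revealed coordinate. We did not stop one step earlier, so $\|g-t\|_{F'}>1$. Thus

$$1<\|g-t\|_F+\sqrt{\mathbb E_FZ}\le\tfrac34+\tfrac32\sqrt{\mathbb E_FZ}.$$

This gives $\mathbb E_FZ>1/36$, and (B.2) follows.

Let $a=\mathbb Eg$ and $\sigma^2=\operatorname{Var}g$. We multiply (B.2) by $e^t$ and sum over $t\in a+\mathbb Z$, using $\sum_te^t\mathbf 1_{|g-t|\le B}\le Ce^g$.

If $\sigma>1$, every such $t$ satisfies the hypothesis of (B.2). Then $V\le\mathbb Ee^g\le C\mathbb E[e^g\psi]$.

If $\sigma\le1$, the values with $|t-a|\ge2$ satisfy it, and they give

$$\mathbb E[e^g\mathbf 1_{g>a+3/2}]\le C\mathbb E[e^g\psi].$$

Also, (B.1) on the whole cube with $t=a$ gives $e^a\sigma^2\le C\mathbb E[e^g\psi]$. Finally,

$$V\le\mathbb E(e^{g/2}-e^{a/2})^2\le Ce^a\sigma^2+\mathbb E[e^g\mathbf 1_{g>a+3/2}].\qquad∎$$

### B.2 Proof of Lemma 5.2

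Fix $z$ with $\gamma(z)\ge L$, and put $a_i=g(z^i)-g(z)$. Let $S$ contain each coordinate independently with probability $\theta=M/L\le1/3$. The constant $M=M(D)$ is chosen below.

Write $\mathcal Q(\xi,\lambda)$ for the largest probability that $\xi$ lies in a closed interval of length $\lambda$. The Kolmogorov–Rogozin inequality (Rogozin, 1961) states that, for independent $\xi_i$ and $0<\lambda_i\le\lambda$,

$$\mathcal Q\Big(\sum_i\xi_i,\lambda\Big)\le C\lambda\Big(\sum_i\lambda_i^2\,\big(1-\mathcal Q(\xi_i,\lambda_i)\big)\Big)^{-1/2}.$$

Apply it to the variables $a_i\mathbf 1_{i\in S}$ with $a_i\neq0$, taking $\lambda_i=(1\wedge|a_i|)/2$. For $T\ge1$, it gives

$$\mathbb P\Big(\Big|\sum_{i\in S}a_i\Big|\le T\Big)\le CT/\sqrt M.$$

Obtain $S_s$ by keeping each element of $S$ independently with probability $s$. Then $p_S(s)=\mathbb E[g(z^{S_s})\mid S]$ is a polynomial in $s$ of degree at most $D$, and $p_S'(0)=\sum_{i\in S}a_i$. Let $\Sigma=\{j/(D+2):1\le j\le D+1\}$. Interpolation gives

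$$|p_S'(0)|\le C\max_{s\in\Sigma}|p_S(s)|.$$

Choosing first $T$ and then $M$ large, we find that this maximum is at least $2$ with probability at least $1/2$. If $|p_S(s)|\ge2$, the biased version of (5.2) shows that $|g(z^{S_s})|>1$ with conditional probability at least $c$. Thus

$$\sum_{s\in\Sigma}\mathbb P\big(|g(z^{S_s})|>1\big)\ge c/2.$$

Each $S_s$ is a random set of rate $s\theta\le\theta$. Multiply by the indicator of $\{|g(z)|\le1,\ \gamma(z)\ge L\}$ and average over $z$. The left side becomes at most $(D+1)\nu(\theta)$. ∎

### B.3 Proof of Lemma 5.3

Let $v_i$ be the $i$th column of $J$, so that $\ell(z)=h+\sum_iz_iv_i$. Vector norms are Euclidean.

**Step 1: small interactions.** We show that if $\sum_i\|v_i\|^2\le1$, then

$$\pi(\|\ell\|\le1,\ p>K)\le17/\log K\qquad(K>1).\tag{B.3}$$

Put $\phi=1\wedge(2-\|\ell\|)_+$ and $u=\phi\sqrt p$. Flipping $z_i$ changes $\phi$ by at most $2\|v_i\|$. If $p(z)\ge p(z^i)$, then $\sqrt{p(z^i)}=e^{-|\ell_i(z)|}\sqrt{p(z)}$, so

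$$|u(z)-u(z^i)|\le\sqrt{p(z)}\,\big(\phi(z)|\ell_i(z)|+2\|v_i\|\big).$$

Charge each edge of the cube to an endpoint with the larger density. This gives

$$\mathbb E|\nabla u|^2\le4\,\mathbb E_\pi\Big[\phi^2\|\ell\|^2+4\sum_i\|v_i\|^2\Big]\le32.$$

By (5.1), $\operatorname{Ent}(u^2)\le16$. Since $\mathbb Eu^2\le1$ and $y\log y\ge-1$, we get $\mathbb E[u^2\log_+u^2]\le17$. On $\{\|\ell\|\le1\}$ we have $u^2=p$, and (B.3) follows.

**Step 2: a criterion for small probability.** Put $\eta=1/N$ and $\mathcal B=\{\|\ell\|\le\eta\}$. Suppose a set $I$ of coordinates satisfies $\sum_{i,j\in I}J_{ij}^2\le1$ and, for uniform signs,

$$\sup_w\ \mathbb P\Big(\Big\|w+\sum_{i\in I}z_iv_i\Big\|\le\eta\Big)\le C/\sqrt N.\tag{B.4}$$

Condition on the coordinates outside $I$. Step 1 applies to the conditional Ising model, whose local fields are $(\ell_i)_{i\in I}$. Split $\mathcal B$ according to whether the conditional density exceeds $N^{1/4}$. We obtain

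$$\pi(\mathcal B)\le68/\log N+CN^{-1/4}.$$

To verify (B.4) we use the theorem of Kleitman (1970). It states that if $N$ vectors have norms greater than $\eta$, then at most $\binom N{\lfloor N/2\rfloor}$ of their signed sums lie in any closed ball of radius $\eta$.

**Step 3: three cases.** Let $T=\{i:\|v_i\|>\eta\}$.

*Case (i): $|T|\ge4^N$.* By Ramsey's theorem, $T$ contains a set $I$ of size $N$ on which either all $|J_{ij}|\le\eta$, or all $|J_{ij}|>\eta$ for $i\neq j$. In the first situation, Step 2 applies by Kleitman's theorem.

In the second situation, take $z\in\mathcal B$ and $i\in I$. Then

$$|\ell_i(z^i)|=|\ell_i(z)|\le\eta,\qquad|\ell_j(z^i)|\ge2|J_{ij}|-\eta>\eta\quad(j\in I\setminus\{i\}).$$

So the $N$ sets $\{z^i:z\in\mathcal B\}$, $i\in I$, are disjoint. Each has $\pi$-mass at least $e^{-2\eta}\pi(\mathcal B)$. Hence $\pi(\mathcal B)\le e^2/N$.

*Case (ii): $\sum_{i\notin T}\|v_i\|^2>1$.* Choose $I\subset T^c$ with $\sum_{i\in I}\|v_i\|^2\in[1/2,1]$. For large $N$, it contains at least $N^2/10$ disjoint blocks, each with $\sum\|v_i\|^2\in[3\eta^2,4\eta^2]$.

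The block sums $\sum z_iv_i$ are independent and symmetric. By (5.2), each has norm greater than $\eta$ with probability at least $1/36$. So at least $N$ of them do, except with probability $O(1/N)$. Multiply the block sums by independent signs, which does not change their joint law, and apply Kleitman's theorem conditionally. This proves (B.4), and Step 2 applies.

*Case (iii): $|T|<4^N$ and $\sum_{i\notin T}\|v_i\|^2\le1$.* Condition on the coordinates in $T$. The density $p$ is at most $2^{|T|}$ times the conditional density. So (B.3) with $K=N$ gives the bound of the lemma directly. ∎

## C Proofs of the Estimates on the Hamming Sphere

**Proof of Lemma 6.1.** A given pair of opposite spins is kept with probability $\theta/(n-k)$. Since $n/2\le n-k\le n$, this proves the first assertion.

Let $\theta=1$ and $a=\mathbb E[\gamma_{\mathcal C}\mid X]$. Two distinct pairs both occur with probability at most $2/(n-k)^2$. Hence $\mathbb E[\gamma_{\mathcal C}^2\mid X]\le a+2a^2$, and Paley–Zygmund gives the last assertion. By Cauchy–Schwarz,

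$$1\wedge a\ \ge\ \mathbb E[\gamma_{\mathcal C}\wedge1\mid X]\ \ge\ \mathbb E\Big[\frac{\gamma_{\mathcal C}}{1+\gamma_{\mathcal C}}\,\Big|\,X\Big]\ \ge\ \frac a{2+2a}.\qquad∎$$

**Proof of Lemma 6.2.** We recall two facts; see Filmus (2016). First, $L^2(U_k)$ is an orthogonal sum $W_0\oplus\dots\oplus W_k$ of pairwise non-isomorphic irreducible representations of the symmetric group. The space $W_j$ contains

$$\chi(x)=\prod_{a=1}^j\frac{x_{u_a}-x_{v_a}}2$$

for any $2j$ distinct sites $u_a,v_a$, and polynomials of degree at most $s$ lie in $W_0\oplus\dots\oplus W_s$. Second, on a central sphere, the log-Sobolev inequality of Lee and Yau (1998) gives

$$\|g\|_4\le C_{s,\delta}\|g\|_2\qquad(g\in W_0\oplus\dots\oplus W_s).\tag{C.1}$$

Define $\mathsf Tu(x)=\mathbb E[\mathbb E_{\mathcal C}u\mid X=x]$. Then $\langle u,\mathsf Tu\rangle=\mathbb E_{U_k}(\mathbb E_{\mathcal C}u)^2$. The operator $\mathsf T$ commutes with permutations, so it acts on $W_j$ as a scalar $\lambda_j\ge0$. We claim that

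$$\lambda_j\le(1-\theta/2)^{j/3}.\tag{C.2}$$

Evaluate $\mathsf T\chi$ at a point where every $u_a$ is plus and every $v_a$ is minus, so that $\chi=1$. Condition on the injection $\iota$. Each plus site $i$ is exchanged with $\iota(i)$ according to an independent Bernoulli$(\theta/2)$ variable $\xi_i$. The $a$th factor of $\chi$ becomes $1-\xi_{u_a}-\xi_{\iota^{-1}(v_a)}$, where the last term is absent if $v_a$ is unmatched.

If $\iota(u_a)=v_a$, this factor is independent of the others and has mean $1-\theta$. Every other factor lies in $[-1,1]$, vanishes with probability at least $\theta/2$, and shares a variable with at most two other factors. At least a third of these other factors are therefore mutually independent. This proves (C.2).

For $\theta=1$, the spectral gap of $\mathsf T$ is at least $1-2^{-1/3}>1/5$, which proves (a).

For (b), let $\mathcal G$ be the event in question, and put $u=\sqrt q\,\mathbf 1_{q>K}$. On $\mathcal G$ we have $u\ge q/\sqrt{K_1\mathbb E_{\mathcal C}q}$. With $\mathbb P$ denoting the joint law for $X\sim Q_k$, it follows that

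$$(\mathbb E_{\mathcal C}u)^2\ge K_1^{-1}\,(\mathbb E_{\mathcal C}q)\,\mathbb P(\mathcal G\mid\mathcal C)^2.$$

The law of $\mathcal C$ under $Q_k$ has density $\mathbb E_{\mathcal C}q$ with respect to its law under $U_k$. Jensen's inequality now gives $\mathbb P(\mathcal G)^2\le K_1\langle u,\mathsf Tu\rangle$.

We have $\|u\|_2\le1$, and the support of $u$ has $U_k$-measure at most $1/K$. So $\|u\|_{4/3}\le K^{-1/4}$. Let $u_s$ be the projection of $u$ on $W_0\oplus\dots\oplus W_s$. By (C.1),

$$\|u_s\|_2^2=\langle u,u_s\rangle\le\|u\|_{4/3}\|u_s\|_4\le C_{s,\delta}K^{-1/4}.$$

Together with (C.2), this gives

$$\mathbb P(\mathcal G)^2\le K_1\big[(1-\theta/2)^{s/3}+C_{s,\delta}K^{-1/4}\big].$$

Choose $s$ large, and then $K$ large. ∎

**Proof of Lemma 6.3.** Draw $X'$ uniformly from $\mathcal C$, independently of $X$ given $\mathcal C$. On the event in the lemma, (5.2) gives $|f(X')-t|>B$ with conditional probability at least $\kappa$.

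Now condition instead on the $1$-cube formed by all $k$ pairs. The point $X$ is uniform on it, and $X'$ is obtained by flipping each coordinate independently with probability $\theta/2$. Hence $\mathbb P(|f(X)-t|\le B<|f(X')-t|)\le\nu(\theta)$. ∎

## D Comparison with a Product Measure

Let $\mu$ be an i.i.d. law on spins with mean $m$, and write $Q\propto e^F\mu$. Here $F$ has degree at most $D$ and $\mathbb E_\mu F=0$. Let $\partial_iF$ be the derivative of its multilinear extension, and put $M_{ij}=\max_x|\partial_i\partial_jF(x)|$.

**Lemma D.1.** *If $\|M\|_{\mathrm{op}}\le1/4$, then $\mathrm{KL}(Q\|\mu)\le2D\operatorname{Var}_\mu F/(1-m^2)$.*

*Proof.* Tilting a spin by $e^{tx}$ costs relative entropy at most $t^2/2$. Tensorization of entropy therefore gives

$$\mathrm{KL}(Q\|\mu)\le\tfrac12\sum_i\mathbb E_Q(\partial_iF)^2.$$

The inequality of Marton (1996) provides a coupling of $X\sim Q$ and $Y\sim\mu$ for which $\rho_j=\mathbb P(X_j\ne Y_j\mid X)$ satisfies $\mathbb E\|\rho\|_2^2\le2\,\mathrm{KL}(Q\|\mu)$. Since

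$$\big|\partial_iF(X)-\mathbb E[\partial_iF(Y)\mid X]\big|\le2(M\rho)_i,$$

we obtain

$$\mathrm{KL}(Q\|\mu)\le\sum_i\mathbb E_\mu(\partial_iF)^2+8\|M\|_{\mathrm{op}}^2\,\mathrm{KL}(Q\|\mu).$$

Absorb the last term, and use $(1-m^2)\sum_i\mathbb E_\mu(\partial_iF)^2\le D\operatorname{Var}_\mu F$. ∎

**Lemma D.2.** *Consider a sequence in which $m$ is bounded away from $\pm1$, $\|M\|_{\mathrm{op}}\le1/4$, and $\operatorname{Var}_\mu F$ is bounded. Let $S$ be the standardized sum of the spins. Suppose that under $\mu$ the pair $(F,S)$ converges in law to independent $N(0,\tau^2)$ and $N(0,1)$ variables, with $\tau>0$. Then the power of $\varphi_\alpha$ tends to $\Phi(\tau-z_\alpha)$, and no tests of level $\alpha$ under $\mu$ have larger limiting power.*

*Proof.* By Lemma D.1, the densities $e^F/\mathbb E_\mu e^F$ are uniformly integrable. Every subsequential limit in law therefore has mean one, which forces $\mathbb E_\mu e^F\to e^{\tau^2/2}$. So $Q$ is contiguous to $\mu$, and $F$ converges to $N(\tau^2,\tau^2)$ under $Q$. The Neyman–Pearson lemma gives the upper bound on the power.

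By hypercontractivity, all joint moments of $(F,S)$ converge. For each $j$, the symmetrization $\mathbb E_\mu[F^j\mid S]$ is a polynomial in $S$ of degree at most $jD$. Its inner products with $1,S,\dots,S^{jD}$ converge to those of a constant, namely the $j$th moment of $N(0,\tau^2)$. The Gram matrix of these powers has an invertible limit. Hence $\mathbb E_\mu[F^j\mid S]$ converges to that constant in $L^2(\mu)$.

It follows that the conditional law of $F$ given $S$ converges in probability to $N(0,\tau^2)$. The functions $F$ and $f$ differ by a function of $S$, so they define the same permutation test. Its critical value for $F$ tends to $\tau z_\alpha$ in $\mu$-probability, and by contiguity in $Q$-probability. The power therefore tends to $\Phi(\tau-z_\alpha)$. ∎

## E Proof of Theorem 4.1

**Part 1.** Fix $\alpha$, $\theta$ and $B\ge\log(1/\alpha)$. On a central sphere, (2.1) and Lemma 6.3 give

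$$\mathbb E_{Q_k}(1-\varphi_\alpha)\le e^{-B}+\alpha^{-1}\Big[\nu(\theta)/\kappa+\mathbb P\big(\|\log q\|_{\mathcal C}\le2B\big)\Big],\tag{E.1}$$

where the last probability is for $X\sim U_k$. We show that this probability tends to zero uniformly in $k$, $h$ and $\beta\ge\beta_n$. In this argument constants may depend on $\theta$, $\delta$ and $\limsup\Delta/n$.

With probability $1-o(1)$, at least $r=\lfloor\theta\delta n/4\rfloor$ pairs are kept. Select $r$ of them in random order. By symmetry, they form a uniform sequence of disjoint ordered pairs $(i_a,j_a)$. On the cube, the coefficient of $z_az_b$ in $f$ is, up to sign,

$$\beta\,(A_{i_ai_b}-A_{i_aj_b}-A_{j_ai_b}+A_{j_aj_b}).$$

Let $Y_{ab}$ indicate that it is nonzero, and let $Y=\sum_{a<b}Y_{ab}$. Parseval's identity gives $\|\log q\|_{\mathcal C}^2\ge\beta_n^2Y$.

We have $Y_{ab}=1$ whenever $i_ai_b$ is an edge and neither $i_aj_b$ nor $j_ai_b$ is an edge. The bound on $\Delta/n$ therefore gives $y:=\mathbb EY_{12}\ge c|E|/n^2$. Next, $Y_{13}=1$ requires the third pair to meet the neighborhood of the first, so

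$$\mathbb E[Y_{12}Y_{13}]\le Cy\Delta/n.$$

The joint law of four disjoint pairs has density at most $1+C/n$ with respect to two independent draws of two disjoint pairs. So $\mathbb E[Y_{12}Y_{34}]\le(1+C/n)y^2$. These bounds give

$$\mathbb EY\ge c|E|,\qquad\frac{\operatorname{Var}Y}{(\mathbb EY)^2}\le C\Big(\frac\Delta{|E|}+\frac1n\Big)\to0.$$

Thus $\beta_n^2Y\to\infty$ in probability, as required.

In (E.1), let $n\to\infty$, and then $B\to\infty$ and $\theta\to0$. For each fixed $\alpha$, the type II error tends to zero uniformly. The same is then true for some sequence $\alpha_n\to0$.

**Parts 2 and 3.** Since $h$ is bounded, $\beta\sqrt{|E|}\le C\tau_n$, where $C$ depends on the bound on $h$. Also $\|A\|_{\mathrm{op}}\le\min(\Delta,\sqrt{2|E|})$. So in both parts $\beta\|A\|_{\mathrm{op}}\to0$, and hence $\beta\bar d\to0$.

Let $m_n$ solve $\operatorname{artanh}m_n=h+\beta\bar d\,m_n$. Then $m_n=(1+o(1))\tanh h$. Let $\mu_n$ be the i.i.d. law with mean $m_n$, and put $\tilde x_i=x_i-m_n$. We have $Q_{\beta,h}\propto e^F\mu_n$ with

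$$F=\beta\sum_{ij\in E}\tilde x_i\tilde x_j+\beta m_n\sum_i(d_i-\bar d)\tilde x_i.$$

Here $M=\beta A$ and $\operatorname{Var}_{\mu_n}F=(1+o(1))\tau_n^2$. Lemma D.1 proves part 2. The assertion about several samples follows from additivity of relative entropy and Pinsker's inequality.

In part 3 we have $\beta\Delta\to0$, and $F$ is orthogonal to $S$. Any fixed linear combination of $F$ and $S$ is a multilinear quadratic polynomial with bounded variance. Its influences are $O(\beta^2\Delta^2+1/n)$, which tends to zero. By the invariance principle of Mossel, O'Donnell and Oleszkiewicz (2010), replacing the standardized spins by independent standard Gaussians does not change its limit law.

After diagonalization, the Gaussian polynomial is a sum of independent terms $\lambda_i(\xi_i^2-1)+b_i\xi_i$, with $\max_i|\lambda_i|=O(\beta\Delta)\to0$. Its cumulants of order at least three tend to zero. So $(F,S)$ has the limit required in Lemma D.2, and part 3 follows. ∎

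## F Proof of Theorem 7.1

Constants in this appendix may depend on the graphs $H_l$. Let $y_{uv}\in\{0,1\}$ be the edge indicators. For a graph $H$ without isolated vertices, define

$$S_H=\sum_{\phi}\prod_{uv\in E(H)}\big(y_{\phi(u)\phi(v)}-p\big),$$

where $\phi$ ranges over the injections $V(H)\to[n]$. We use the following results of Janson (1994).

- In $G(n,p)$, with $p$ converging to a point of $(0,1)$, we have $\operatorname{Var}S_H\sim\operatorname{aut}(H)\,n^{v(H)}(p(1-p))^{e(H)}$. For the edge, the wedge and the triangle, the standardized $S_H$ converge jointly to independent standard Gaussians.
- In the uniform random graph with $k$ edges, with $k/\binom n2\to p\in(0,1)$, put $Z_l=n^{3/2-v_l}(N_l-\mathbb E_{U_k}N_l)$. Then $(Z_l)_{l\ge2}$ converges jointly to
$$\sqrt2\,a_lp^{e_l-1}(1-p)\,\xi_1+\sqrt6\,t_lp^{e_l-3/2}(1-p)^{3/2}\,\xi_2,$$
where $\xi_1,\xi_2$ are independent standard Gaussians.

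**Part 1.** Reject if the graph lies outside $\Omega_\delta$ or if $\max_{l\ge2}Z_l>T_n$. The $Z_l$ are uniformly tight over central spheres, so the type I error tends to zero whenever $T_n\to\infty$.

On each sphere, $f$ equals $\sqrt n|\beta|Z$ plus a constant, where $Z=\sum_{l\ge2}\beta_lZ_l/|\beta|$ is a convex combination. Every $a_l$ is positive, so all subsequential limits of $Z$ are centered Gaussians with variance bounded below. Hence, for fixed $T$ and large $n$, we have $U_k(Z\ge T+1)\ge c(T,\delta)>0$, uniformly in $\beta$ and in central $k$. It follows that

$$Q_k\Big(\max_lZ_l\le T\Big)\le Q_k(Z\le T)\le\frac{e^{-L_n}}{c(T,\delta)}\to0.$$

Let $T_n\to\infty$ slowly enough.

**Parts 2 and 3.** Write $(n)_j$ for the falling factorial. By the intermediate value theorem, we can choose $p_n$ with

$$\log\frac{p_n}{1-p_n}=2\beta_1+2\sum_{l\ge2}\beta_le_lp_n^{e_l-1}\frac{(n-2)_{v_l-2}}{n^{v_l-2}}.$$

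The right side is $2\beta_1+o(1)$. Expand each $N_l$ in the variables $y_{uv}-p_n$. The choice of $p_n$ cancels the linear terms, so $\mathrm{ERGM}(\beta)\propto e^F\,G(n,p_n)$ with

$$F=\sum_{l\ge2}\frac{\beta_l}{n^{v_l-2}}\sum_{H}p_n^{\,e_l-e(H)}\,(n-v(H))_{v_l-v(H)}\,S_H.$$

The inner sum runs over the subgraphs of $H_l$ with at least two edges and no isolated vertices.

The term indexed by $H$ has standard deviation $O(|\beta|n^{2-v(H)/2})$. Hence $\operatorname{Var}F=O(n|\beta|^2)$, and the terms with $v(H)\ge4$ contribute $O(|\beta|)$ in $L^2$. The entries of $M$ are $O(|\beta|/n)$ for pairs of edges that share a vertex, and $O(|\beta|/n^2)$ for disjoint pairs. So $\|M\|_{\mathrm{op}}=O(|\beta|)\to0$. Lemma D.1 proves part 2.

In part 3, up to an error that tends to zero in $L^2$,

$$F=n^{-3/2}\Big[\Big(\sum_{l\ge2}b_la_lp^{e_l-2}\Big)S_{\mathrm{wedge}}+\Big(\sum_{l\ge2}b_lt_lp^{e_l-3}\Big)S_{\mathrm{triangle}}\Big].$$

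The wedge has $2$ automorphisms and the triangle has $6$. So $F$ converges to $N(0,\tau^2)$, asymptotically independently of the standardized edge count. Lemma D.2 completes the proof. ∎
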